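\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[pdfencoding=auto]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\op}{\textup{op}}
\newcommand{\id}{\textup{id}}
\newcommand{\ob}{\operatorname{ob}}
\newcommand{\cat}[1]{\textup{\textsf{#1}}}
\newcommand{\Cat}{\cat{Cat}}
\newcommand{\Set}{\cat{Set}}
\newcommand{\sCat}{\cat{sCat}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
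\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\catone}{\mathbf{1}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Fact}{Fact}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title[Functors whose pushouts are $(\infty,1)$-categorical]{A characterization of the functors whose pushouts are \texorpdfstring{$(\infty,1)$}{(infinity,1)}-categorical}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hackney, Ozornova, Riehl, and Rovelli proved that pushouts of 1-categories along Dwyer maps are also pushouts of $(\infty,1)$-categories. They extended this to the discretely flat inclusions and asked for a description of that class. We determine all functors along which every pushout is $(\infty,1)$-categorical. The criterion combines a flatness condition, which for subgroups is malnormality, with a condition on fundamental groups and a condition on $\Tor$. The discretely flat functors are those that satisfy it and are injective on objects. We simplify the criterion for full inclusions, posets, and groups, and we show that it is undecidable for sieves in finite categories. By contrast, the full inclusions along which pushouts preserve $(n,1)$-categories for every $n$ have an elementary description.
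\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A span of 1-categories has a homotopy pushout in the $(2,1)$-category $\Cat_1$ of 1-categories and another in $\Cat_{(\infty,1)}$. The first is the homotopy category of the second. The two therefore agree exactly when the mapping spaces of the second are \emph{discrete}, by which we always mean that their components are contractible. We then say that the pushout is \emph{$(\infty,1)$-categorical}.

This fails in very small cases. Let $\cA$ be the poset $1\leftarrow 0\to 2$, and let $\cB$ be the commutative square obtained by adding a terminal object $t$. Let $\cC$ be obtained from $\cA$ by adding an object $s$ with two arrows to $0$ and a single arrow to each of $1$ and $2$. In the pushout of 1-categories there is one arrow from $s$ to $t$. In the pushout of $(\infty,1)$-categories the space of such arrows is a circle.

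The basic positive result concerns \emph{Dwyer maps}, the inclusions of sieves that are coreflective in the cosieves they generate. Thomason showed that pushouts along them give homotopy pushouts of classifying spaces \cite[Proposition 4.3]{Thomason}. Hackney, Ozornova, Riehl, and Rovelli showed that these pushouts are $(\infty,1)$-categorical \cite[Theorems 1.5 and 1.6]{HORR}. Their proof applies to every subcategory inclusion that is \emph{discretely flat}, meaning that pushout along it preserves weak equivalences of simplicial categories, and they pose the problem of characterizing these inclusions \cite[\S3]{HORR}.

Two further proofs have appeared since. Haine, Ramzi, and Steinebrunner computed the mapping spaces in any pushout along a fully faithful functor and deduced that pushouts along Dwyer maps preserve $(n,1)$-categories for every $n$ \cite[Theorem 0.1, Corollary 5.8]{HRS}. Henry gave a sufficient condition in terms of convergent rewrite systems, which Dwyer maps satisfy \cite[Theorem 7.3]{Henry}. In this paper we give a condition that is both necessary and sufficient, for an arbitrary functor.

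Call a functor $I\colon\cA\to\cB$ between small 1-categories \textbf{admissible} if its pushout with every functor $F\colon\cA\to\cC$ of 1-categories is $(\infty,1)$-categorical. For $X\colon\cA\to\Set$ and $Y\colon\cA^\op\to\Set$ we write $Y\otimes_\cA X$ for the homotopy coend. This is the classifying space of the category of triples $(a,x\in Xa,y\in Ya)$, in which an arrow $(a,x,y)\to(a',x',y')$ is an $f\colon a\to a'$ with $fx=x'$ and $y=y'f$. The homotopy left Kan extensions along $I$ are
\[
I_!X(b)=\cB(I-,b)\otimes_\cA X,\qquad I_!Y(b)=Y\otimes_\cA\cB(b,I-).
\]

\begin{defn}\label{defn:malnormal}
A functor $I\colon\cA\to\cB$ is \textbf{malnormal} if the following hold for all $X\colon\cA\to\Set$ and $Y\colon\cA^\op\to\Set$.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} The functors $I_!X$ and $I_!Y$ take discrete values.
\item\label{M2} The homotopy cofiber of $Y\otimes_\cA X\to I_!Y\otimes_\cB I_!X$ is discrete.
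\end{enumerate}
\end{defn}

\begin{ex}\label{ex:malnormal}$\quad$
\begin{enumerate}[label=(\roman*)]
\item For a homomorphism of groups $H\to G$, condition \ref{M1} says that it is injective. Condition \ref{M2} then says that $H\times H$ acts freely on $G\smallsetminus H$, that is, that $H\cap gHg^{-1}=1$ for $g\notin H$. This explains the name.
\item If $I$ is fully faithful, the map in \ref{M2} is an equivalence.
\item Taking $X$ and $Y$ representable in \ref{M2} shows that every malnormal functor is faithful.
\end{enumerate}
\end{ex}

Malnormality is exactly what is needed when the other leg of the span is faithful.

\begin{thm}\label{thm:faithful}
A functor $I\colon\cA\to\cB$ is malnormal if and only if its pushout with every faithful functor $F\colon\cA\to\cC$ of 1-categories is $(\infty,1)$-categorical.
\end{thm}

A general $F$ also identifies arrows. A \emph{congruence} $\rho$ on $\cA$ is a family of equivalence relations on the hom sets that is compatible with composition. Write $\cA_\rho$ for the quotient, $\cB_\rho$ for the quotient of $\cB$ by the congruence generated by the image of $\rho$, and $I_\rho\colon\cA_\rho\to\cB_\rho$ for the induced functor. The \emph{Squier complex} $\Sq_\rho(b,b')$ is an explicit 2-complex whose vertices are the arrows $b\to b'$ of $\cB$ and whose edges are single applications of a relation from $\rho$; see Definition~\ref{defn:squier}. Our main result is:

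\begin{thm}\label{thm:main}
The inclusion $\Cat_1\hookrightarrow\Cat_{(\infty,1)}$ preserves all homotopy pushouts along a functor $I\colon\cA\to\cB$ if and only if the following hold for every congruence $\rho$ on $\cA$ and all $b,b'\in\cB$.
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item\label{C1} The functor $I_\rho\colon\cA_\rho\to\cB_\rho$ is malnormal.
\item\label{C2} The components of $\Sq_\rho(b,b')$ are simply connected.
\item\label{C3} For $X=\cB_\rho(b,-)$, $Y=\cB_\rho(-,b')$, and $n\geq2$, the map
\[
\Tor_n^{\ZZ\cA}(\ZZ Y,\ZZ X)\to\Tor_n^{\ZZ\cB}(\ZZ Y,\ZZ X)
\]
is an isomorphism.
\end{enumerate}
\end{thm}

None of the three conditions follows from the other two, and one cannot restrict to finitely many congruences or to finitely many degrees (Examples~\ref{ex:independent} and~\ref{ex:sharp}). Together with the next result, Theorem~\ref{thm:main} solves the problem of \cite{HORR}.

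\begin{thm}\label{thm:flat}
For a functor $I\colon\cA\to\cB$ the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $I$ is discretely flat.
\item Every strict pushout of 1-categories along $I$ is a pushout in $\Cat_{(\infty,1)}$.
\item $I$ is admissible and injective on objects.
\item $I$ is faithful and injective on objects, and for every $F\colon\cA\to\cC$ the map $N\cB\amalg_{N\cA}N\cC\to N(\cB\amalg_\cA\cC)$ is a weak categorical equivalence.
\end{enumerate}
\end{thm}

In particular, the discretely flat functors, cofibrations, and inclusions of \cite[Definition 3.4]{HORR} are all the same class.

For full inclusions the congruences can be eliminated. For an arrow $f\colon b\to b'$ of $\cB$, let $\Fact_I(f)$ be the category of its factorizations $b\to Ia\to b'$. Let $\Gamma(b,b')$ be the bipartite multigraph given by the span of sets
\[
\cB(b,b')\longleftarrow\coprod_{f\colon b\to b'}\pi_0\Fact_I(f)\longrightarrow\pi_0(b\downarrow I)\times\pi_0(I\downarrow b'),
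\]
with the middle set as its set of edges.

\begin{thm}\label{thm:full}
A fully faithful functor is admissible if and only if it satisfies \ref{M1} and every $\Gamma(b,b')$ is a forest. The inclusion $I$ of a sieve is admissible if and only if $I_!X$ takes discrete values for every $X\colon\cA\to\Set$.
\end{thm}

For maps of posets the criterion becomes purely order-theoretic (Theorem~\ref{thm:posets}). One might hope for a similarly elementary criterion in general, in the style of Thomason's definition. There is none that can be checked by a finite computation.

\begin{thm}\label{thm:undecidable}
No algorithm decides whether the inclusion of a sieve in a finite category is discretely flat.
\end{thm}

An elementary criterion does appear if $\cC$ is allowed to be an $(n,1)$-category, that is, to have $(n-1)$-truncated mapping spaces. The next result identifies the fully faithful functors of 1-categories for which the conclusion of \cite[Corollary 5.8]{HRS} holds for all $n\geq1$. We do not treat this variant for functors that are not full.

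\begin{thm}\label{thm:higher}
For a fully faithful functor $I\colon\cA\to\cB$ of 1-categories the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $n\geq1$ and every functor from $\cA$ to an $(n,1)$-category $\cC$, the pushout of $\cB\leftarrow\cA\to\cC$ in $\Cat_{(\infty,1)}$ is an $(n,1)$-category.
\item The same holds for $n=1$ and $n=3$.
\item Each $I\downarrow b$ has filtered components, each $b\downarrow I$ has cofiltered components, and each $\Fact_I(f)$ is empty or connected.
\end{enumerate}
\end{thm}

Several of our tools come from earlier work. We use the formula of \cite{HRS} whenever one leg of a span is fully faithful. The sequence of approximations in the proof of Theorem~\ref{thm:faithful} is adapted from W\"arn's zigzag construction for pushouts of spaces \cite{Warn}. The use of flatness to control amalgams of monoids goes back at least to Renshaw \cite{Renshaw} and, for their classifying spaces, to Fiedorowicz \cite{Fiedorowicz}. The complex in \ref{C2} is a relative version of the one attached to a monoid presentation in \cite{SOK,Pride}.

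In \S\ref{sec:faithful} we prove Theorem~\ref{thm:faithful}. In \S\ref{sec:quotient} we study pushouts with quotient functors and prove Theorem~\ref{thm:main}. In \S\ref{sec:simplicial} we return to strict pushouts and prove Theorem~\ref{thm:flat}. The three results on full inclusions are proved in \S\ref{sec:full}, and \S\ref{sec:examples} treats posets and groups.

\section{Pushouts with faithful functors}\label{sec:faithful}

We write $\cS$ and $\cS_*$ for the $(\infty,1)$-categories of spaces and of pointed spaces. Colimits, coends, and Kan extensions of diagrams of spaces are homotopical, and a diagram is discrete if its values are. The cofiber of $K\to L$ is $L/K\coloneqq L\amalg_K*$, so that $L/\varnothing=L_+$. Under the equivalence $I_!Y\otimes_\cB I_!X\simeq Y\otimes_\cA I^*I_!X$, the map in \ref{M2} is induced by the unit $X\to I^*I_!X$.

Throughout, $\cP$ denotes the pushout
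\[
\begin{tikzcd}
\cA \arrow[d,"I"'] \arrow[r,"F"] \arrow[dr,phantom,"\ulcorner" very near end] & \cC \arrow[d] \\
\cB \arrow[r] & \cP
\end{tikzcd}
\]
in $\Cat_{(\infty,1)}$. Every object of $\cP$ comes from $\cB$ or from $\cC$, and
\begin{equation}\label{eq:descent}
\Fun(\cP,\cS)\simeq\Fun(\cB,\cS)\times_{\Fun(\cA,\cS)}\Fun(\cC,\cS).
\end{equation}
We quote one result, rewritten in terms of coends.

\begin{prop}[{\cite[Theorem 0.1]{HRS}}]\label{prop:HRS}
Suppose that $I$ is fully faithful, where $\cA,\cB,\cC$ may be any $(\infty,1)$-categories. Then $\cC\to\cP$ is fully faithful, and for $b\in\cB$ and $c\in\cC$
\[
\cP(c,b)\simeq\cB(I-,b)\otimes_\cA\cC(c,F-),\qquad
\cP(b,c)\simeq\cC(F-,c)\otimes_\cA\cB(b,I-).
\]
For $b,b'\in\cB$, put $X=\cB(b,I-)$ and $Y=\cB(I-,b')$. Then $\cP(b,b')$ is the pushout of
\[
\cB(b,b')\longleftarrow Y\otimes_\cA X\longrightarrow Y\otimes_\cA F^*F_!X,
\]
where the maps are given by composition and by the unit.
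\end{prop}

Discreteness can be detected on cofibers.

\begin{lem}\label{lem:cofiber}
Let $K\to L$ be a map of spaces with $K$ discrete. Then $L/K$ is discrete if and only if $L$ is discrete and $\pi_0K\to\pi_0L$ is injective.
\end{lem}

\begin{proof}
The components of $L$ not hit by $K$ are components of $L/K$. The remaining component of $L/K$ is the wedge of the other components of $L$ and a set of circles. That set is empty precisely when $\pi_0K\to\pi_0L$ is injective.
\end{proof}

\begin{lem}\label{lem:pointed}
Let $T\colon\Fun(\cA,\cS_*)\to\cS_*$ preserve colimits, and suppose that $T(X_+)$ is discrete for all $X\colon\cA\to\Set$. Then $T$ sends discrete diagrams to discrete spaces, and it sends objectwise injections between discrete diagrams to injections.
\end{lem}

\begin{proof}
A diagram $Q$ of pointed sets is the cofiber of the map $*_+\to Q_+$, which has a retraction. So $TQ$ is the cofiber of a split injection of discrete spaces and is discrete. If $Q'\subset Q$, then $TQ/TQ'\simeq T(Q/Q')$ is discrete, and Lemma~\ref{lem:cofiber} applies.
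\end{proof}

Write $\wedge_\cA$ for the pointed coend. We call $Q\colon\cA\to\cS_*$ \emph{flat} if $Y\wedge_\cA Q$ is discrete for every discrete $Y\colon\cA^\op\to\cS_*$. For a functor $K\colon\cA\to\cE$, let $\widetilde K_!$ be pointed left Kan extension and let $\Phi_KQ$ be the cofiber of the unit $Q\to K^*\widetilde K_!Q$. Explicitly,
\begin{equation}\label{eq:Phi}
\widetilde K_!Q(e)=\cE(K-,e)_+\wedge_\cA Q,\qquad
\Phi_KQ(a)=\bigl(\cE(K-,Ka)/\cA(-,a)\bigr)\wedge_\cA Q.
\end{equation}
The proof of Theorem~\ref{thm:faithful} alternates between the two parts of the next lemma.

\begin{lem}\label{lem:alternate}
Let $Q\colon\cA\to\cS_*$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Suppose that $I$ is malnormal. If $Q$ is discrete, then $\widetilde I_!Q$ is discrete and $\Phi_IQ$ is flat. Moreover, each $\cB(b,I-)_+$ is flat.
\item Suppose that $F$ is a faithful functor of 1-categories. If $Q$ is flat, then $\widetilde F_!Q$ and $\Phi_FQ$ are discrete.
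\end{enumerate}
\end{lem}

\begin{proof}
The claims about $\widetilde I_!Q$ and $\cB(b,I-)_+$ follow from \ref{M1} and Lemma~\ref{lem:pointed}. The space $Y_+\wedge_\cA\Phi_I(X_+)$ is the cofiber in \ref{M2}, so applying Lemma~\ref{lem:pointed} in each variable in turn shows that $\Phi_IQ$ is flat. Part (ii) follows from \eqref{eq:Phi}, because faithfulness makes $\cC(F-,Fa)/\cA(-,a)$ discrete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:faithful}]
Suppose first that all pushouts of $I$ with faithful functors are $(\infty,1)$-categorical, and let $X$ and $Y$ be as in Definition~\ref{defn:malnormal}. Form $\cC$ by adding two objects $s,t$ to $\cA$, with
\[
\cC(s,a)=X(a),\qquad\cC(a,t)=Y(a),\qquad\cC(s,t)=*,
\]
and no other new arrows except identities. The inclusion $F\colon\cA\to\cC$ is fully faithful. Proposition~\ref{prop:HRS}, with the two legs exchanged, gives $\cP(s,b)\simeq I_!X(b)$ and $\cP(b,t)\simeq I_!Y(b)$, and it identifies $\cP(s,t)$ with the cofiber in \ref{M2}. Hence $I$ is malnormal.

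Conversely, let $I$ be malnormal and $F$ faithful, and fix an object $x$ of $\cB$ or of $\cC$. We must show that $\cP(x,-)$ is discrete. Let $K_n\colon\cA\to\cE_n$, for $n\geq0$, be alternately $I$ and $F$, in the order for which $x\in\cE_1$. A vertical bar will denote restriction to $\cA$.

We define diagrams $Z_n\colon\cE_n\to\cS$ and maps $z_n\colon Z_{n-1}|\to Z_n|$, starting from $Z_0=\varnothing$ and $Z_1=\cE_1(x,-)$. For $n\geq1$ and $K=K_{n+1}=K_{n-1}$, form the pushout
\begin{equation}\label{eq:step}
\begin{tikzcd}
K_!(Z_{n-1}|) \arrow[r,"\textup{counit}"] \arrow[d,"K_!z_n"'] \arrow[dr,phantom,"\ulcorner" very near end] & Z_{n-1} \arrow[d] \\
K_!(Z_n|) \arrow[r] & Z_{n+1}
\end{tikzcd}
\end{equation}
and let $z_{n+1}$ be adjoint to the bottom map. The square identifies the restriction of $Z_{n-1}\to Z_{n+1}$ with $z_{n+1}z_n$. Thus $\colim_kZ_{2k}$ and $\colim_kZ_{2k+1}$ both restrict to $\colim_nZ_n|$, and by \eqref{eq:descent} they define a diagram $Z\colon\cP\to\cS$.

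We claim that $Z\simeq\cP(x,-)$. Given $W\colon\cP\to\cS$, put
\[
M_n=\Map(Z_n,W|_{\cE_n}),\qquad N_n=\Map(Z_n|,W|),\qquad L_n=M_{n-1}\times_{N_{n-1}}M_n.
\]
By \eqref{eq:step} we have $M_{n+1}\simeq N_n\times_{N_{n-1}}M_{n-1}$. So the restriction map
\[
L_{n+1}=M_n\times_{N_n}M_{n+1}\longrightarrow M_n\times_{N_{n-1}}M_{n-1}=L_n
\]
is an equivalence. Hence $\Map(Z,W)\simeq\lim_kL_{2k+1}\simeq L_1\simeq W(x)$, naturally in $W$, which proves the claim.

Now let $Q_n\colon\cA\to\cS_*$ be the cofiber of $z_n$. Taking vertical cofibers in \eqref{eq:step} gives $Z_{n+1}/Z_{n-1}\simeq\widetilde K_!Q_n$. The composite $z_{n+1}z_n$ gives a cofiber sequence
\[
Q_n\to(Z_{n+1}/Z_{n-1})|\to Q_{n+1}.
\]
Its first map is the unit $Q_n\to K^*\widetilde K_!Q_n$, since $z_{n+1}$ is the unit followed by the restricted bottom map of \eqref{eq:step}. Therefore $Q_{n+1}\simeq\Phi_KQ_n$.

The diagram $Q_1=\cE_1(x,K_1-)_+$ is discrete, and it is flat if $K_1=I$. By Lemma~\ref{lem:alternate} and induction, $Q_n$ is discrete whenever $K_n=F$ and flat whenever $K_n=I$. In both cases the same lemma shows that $Z_{n+1}/Z_{n-1}$ is discrete. As $Z_0$ and $Z_1$ are discrete, Lemma~\ref{lem:cofiber} shows that every $Z_n$ is discrete. Sequential colimits of discrete spaces are discrete, so $Z$ is discrete.
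\end{proof}

\section{Pushouts with quotient functors}\label{sec:quotient}

For a congruence $\rho$ on $\cA$, let $\cP_\rho$ be the pushout of $\cB\leftarrow\cA\to\cA_\rho$ in $\Cat_{(\infty,1)}$. Its homotopy category is $\cB_\rho$.

\begin{lem}\label{lem:two-step}
The functor $I$ is admissible if and only if, for every congruence $\rho$, the mapping spaces of $\cP_\rho$ are discrete and $I_\rho$ is malnormal.
\end{lem}

\begin{proof}
Either condition gives $\cP_\rho\simeq\cB_\rho$ for all $\rho$. By pasting, the pushout in $\Cat_{(\infty,1)}$ of $I_\rho$ with a functor $\cA_\rho\to\cC$ is then the pushout of $I$ with the composite $\cA\to\cC$. Every functor $\cA\to\cC$ factors as a quotient $\cA\to\cA_\rho$ followed by a faithful functor. Now apply Theorem~\ref{thm:faithful} to each $I_\rho$.
\end{proof}

It remains to decide when the mapping spaces of $\cP_\rho$ are discrete. We first compute their fundamental groupoids.

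\begin{defn}\label{defn:squier}
The \textbf{Squier complex} $\Sq_\rho(b,b')$ has vertex set $\cB(b,b')$. For each pair of $\rho$-related arrows $f,g\colon a\to a'$ and all $u\colon b\to Ia$ and $v\colon Ia'\to b'$, it has an edge $v[f,g]u$ from $v(If)u$ to $v(Ig)u$. It has a 2-cell for each of the following relations between edge paths, where $*$ denotes concatenation.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $v[f,g]u*v[g,h]u=v[f,h]u$.
\item\label{S2} $v[lfk,lgk]u=(v\circ Il)[f,g](Ik\circ u)$, for arrows $k,l$ of $\cA$.
\item\label{S3} The two paths from $w(If')v(If)u$ to $w(Ig')v(Ig)u$ obtained by applying $[f,g]$ and $[f',g']$ in either order are equal.
\end{enumerate}
\end{defn}

We use Bergner's model structure on the category $\sCat$ of simplicially enriched categories \cite{Bergner}. It is left proper \cite[A.3.2.4]{HTT} and presents $\Cat_{(\infty,1)}$, and colimits in $\sCat$ are computed in each simplicial degree. We regard 1-categories as simplicial categories with discrete homs. Let $U(K)$ be the simplicial category with two objects whose only nontrivial hom is $K$. By \emph{attaching an $n$-cell} we mean forming a pushout along the cofibration $U(\partial\Delta^n)\to U(\Delta^n)$.

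\begin{prop}\label{prop:squier}
The spaces $\cP_\rho(b,b')$ and $\Sq_\rho(b,b')$ have equivalent fundamental groupoids.
\end{prop}

\begin{proof}
Apply the small object argument, with cells of dimension $n\geq1$ only, to factor the quotient functor as $\cA\to\cA'\to\cA_\rho$. The first map is a cofibration and is an isomorphism in simplicial degree $0$. The second is a trivial fibration on each hom, since it is also surjective on vertices. By left properness, the strict pushout $\cB'=\cB\amalg_\cA\cA'$ is a model for $\cP_\rho$.

The fundamental groupoid functor on simplicial sets is a left adjoint and preserves finite products. It therefore induces a left adjoint $\Pi$ from $\sCat$ to groupoid-enriched categories, and $\Pi\cB'\cong\cB\amalg_\cA\Pi\cA'$. Here $\Pi\cA'$ has underlying category $\cA$, with exactly one 2-cell $f\Rightarrow g$ if $f$ and $g$ are $\rho$-related and none otherwise. So an enriched functor out of $\Pi\cB'$ consists of a functor out of $\cB$ together with 2-cells $[f,g]$ in the target that satisfy \ref{S1} and \ref{S2}.

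The edge-path groupoids of the complexes $\Sq_\rho(b,b')$ also form a groupoid-enriched category: whiskering acts on the labels $u$ and $v$, and \ref{S3} gives the interchange law. By construction it has the same universal property, so it is isomorphic to $\Pi\cB'$.
\end{proof}

The higher homotopy groups are detected homologically.

\begin{prop}\label{prop:tor}
Suppose that $I_\rho$ is malnormal. Then the mapping spaces of $\cP_\rho$ are discrete if and only if \ref{C2} and \ref{C3} hold for $\rho$ and all $b,b'$.
\end{prop}

\begin{proof}
Write $\cP=\cP_\rho$. For $b,b'\in\cB$, let $X$ and $Y$ be as in \ref{C3}, and for an $(\infty,1)$-category $\cE$ over $\cB_\rho$ put $\Theta\cE=Y\otimes_\cE X$. If $\cE$ is a 1-category, the bar construction gives $H_n\Theta\cE\cong\Tor^{\ZZ\cE}_n(\ZZ Y,\ZZ X)$. For any space $T$ we have
\[
\Map(\Theta\cE,T)\simeq\Map_{\Fun(\cE,\cS)}\bigl(X,\Map(Y,T)\bigr).
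\]
So \eqref{eq:descent} shows that $\Theta$ carries the square defining $\cP$ to a pushout of spaces. The space $\Theta\cA_\rho$ is discrete by \ref{M1} for $I_\rho$. Hence
\begin{equation}\label{eq:excision}
H_n(\Theta\cB,\Theta\cA)\cong H_n(\Theta\cP,\Theta\cA_\rho)\cong H_n\Theta\cP\qquad(n\geq2),
\end{equation}
where relative homology means that of the mapping cylinder.

Suppose that the mapping spaces of $\cP$ are discrete. Then \ref{C2} holds by Proposition~\ref{prop:squier}. Also $\cP\simeq\cB_\rho$, so $\Theta\cP\simeq\cB_\rho(b,b')$ is discrete. The groups \eqref{eq:excision} vanish, which gives \ref{C3}.

Conversely, assume \ref{C2} and \ref{C3}. By \eqref{eq:excision}, $H_m\Theta\cP=0$ for $m\geq3$ and all $b,b'$. By Proposition~\ref{prop:squier}, the components of the mapping spaces of $\cP$ are simply connected. Suppose that they are not all contractible. Then there is a least $n>0$ such that $H_n\cP(b,b')\neq0$ for some $b,b'$, and $n\geq2$. Fix such $b,b'$.

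Let $\ZZ[-]$ denote chains, with values in the derived $(\infty,1)$-category of $\ZZ$. Let $R$ and $R'$ be the fibers of $\ZZ[\cP(b,-)]\to\ZZ X$ and $\ZZ[\cP(-,b')]\to\ZZ Y$. Both have homology only in degrees $\geq n$, and $H_nR(b')\cong H_n\cP(b,b')$. Taking derived coends over $\cP$ gives cofiber sequences
\[
\ZZ Y\otimes_\cP R\to\ZZ Y(b)\to\ZZ[\Theta\cP],\qquad
R'\otimes_\cP R\to R(b')\to\ZZ Y\otimes_\cP R.
\]
The complex $\ZZ Y(b)$ is concentrated in degree $0$, and $R'\otimes_\cP R$ has homology only in degrees $\geq2n$. Therefore
\[
H_{n+1}\Theta\cP\cong H_n(\ZZ Y\otimes_\cP R)\cong H_n\cP(b,b')\neq0,
\]
which is a contradiction since $n+1\geq3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:two-step}, $I$ is admissible exactly when, for every $\rho$, condition \ref{C1} holds and $\cP_\rho$ has discrete mapping spaces. Given \ref{C1}, the latter condition is equivalent to \ref{C2} and \ref{C3} by Proposition~\ref{prop:tor}.
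\end{proof}

\section{Pushouts in simplicial categories and simplicial sets}\label{sec:simplicial}

Recall that $I$ is discretely flat when the strict pushout functor $\cB\amalg_\cA(-)$ preserves weak equivalences between simplicial categories under $\cA$. We now show that this can be tested on 1-categories alone.

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
That (i) implies (ii) is \cite[Lemma 3.2 and Proposition 3.6]{HORR}.

Assume (ii). Then $I$ is admissible, and we must show that it is injective on objects. Let $\theta\colon\ob\cA\to\ZZ/2$ be any function. Put $\cC=\cB\times\ZZ/2$, viewing the group as a one-object category. Define $F\colon\cA\to\cC$ and $H\colon\cB\to\cC$ by
\[
F(f\colon a\to a')=(If,\theta(a')-\theta(a)),\qquad H(g)=(g,0).
\]
The arrows $\theta_a=(\id_{Ia},\theta(a))$ form a natural isomorphism $HI\cong F$. Let $\cD$ be the strict pushout, with structure maps $G\colon\cB\to\cD$ and $J\colon\cC\to\cD$. As it is a homotopy pushout, there are a functor $W\colon\cD\to\cC$ and natural isomorphisms $\alpha\colon H\cong WG$ and $\beta\colon\id_\cC\cong WJ$ with $\alpha_{Ia}=\beta_{Fa}\circ\theta_a$ for all $a$. The object $Fa$ depends only on $Ia$, so $\theta(a)$ does too. Since $\theta$ was arbitrary, (iii) follows.

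Assume (iii). By adjoining the missing objects and then attaching cells, factor $I$ as a cofibration $\cA\to\cB'$ followed by a weak equivalence $\cB'\to\cB$ that is bijective on objects. For a simplicial category $\cC$ under $\cA$, consider the map
\[
\gamma_\cC\colon\cB'\amalg_\cA\cC\to\cB\amalg_\cA\cC,
\]
which is bijective on objects. If $\cC$ is a 1-category, the source is a model for $\cP$ and $\gamma_\cC$ is the projection onto its homotopy category. So $\gamma_\cC$ is a weak equivalence by admissibility. For general $\cC$, the effect of $\gamma_\cC$ on a hom is the diagonal of the map of bisimplicial sets
\[
(\cB'_m\amalg_\cA\cC_n)(x,y)\to(\cB\amalg_\cA\cC_n)(x,y).
\]
By the previous case this is a weak equivalence for each fixed $n$, so $\gamma_\cC$ is again a weak equivalence. The functor $\cB'\amalg_\cA(-)$ preserves weak equivalences by left properness. Hence so does $\cB\amalg_\cA(-)$, which is (i).

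Finally, an admissible functor is malnormal and therefore faithful. So under either (iii) or (iv), the map $NI$ is a monomorphism. Then $N\cB\amalg_{N\cA}N\cC$ is a homotopy pushout in the Joyal model structure, and its homotopy category is $\cB\amalg_\cA\cC$. The equivalence of (iii) and (iv) follows.
\end{proof}

\section{Pushouts along full inclusions}\label{sec:full}

In this section $I$ is fully faithful. For $b,b'\in\cB$ we put $X_b=\cB(b,I-)$ and $Y_{b'}=\cB(I-,b')$. Then $Y_{b'}\otimes_\cA X_b$ is the disjoint union of the classifying spaces of the categories $\Fact_I(f)$ for $f\colon b\to b'$. Condition \ref{M1} says that the functors $Y_{b'}\otimes_\cA(-)$ and $(-)\otimes_\cA X_b$ preserve discreteness.

\begin{proof}[Proof of Theorem~\ref{thm:full}]
Condition \ref{M1} is necessary by Theorem~\ref{thm:faithful}, so assume it, and let $F\colon\cA\to\cC$ be any functor of 1-categories. By Proposition~\ref{prop:HRS}, every mapping space of $\cP$ with source or target in $\cC$ is discrete. The diagram $F_!X_b$, with values $\cC(F-,c)\otimes_\cA X_b$, is also discrete. Thus $\cP(b,b')$ is the homotopy pushout of the span of discrete spaces
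\[
\cB(b,b')\longleftarrow Y_{b'}\otimes_\cA X_b\longrightarrow Y_{b'}\otimes_\cA F^*F_!X_b.
\]
In other words, it is the bipartite multigraph $\Gamma_F$ defined by this span.

For $\cC=\catone$ this graph is $\Gamma(b,b')$, so the forest condition is necessary. In general, the functor $\cC\to\catone$ induces a map of graphs $\Gamma_F\to\Gamma(b,b')$ that is bijective on edges. A cycle in $\Gamma_F$ would give a closed walk without repeated edges in $\Gamma(b,b')$. So the forest condition is also sufficient.

If $\cA$ is a sieve, each $X_b$ is representable or empty, according to whether $b\in\cA$. The half of \ref{M1} concerning $I_!Y$ is then automatic. Moreover, each vertex of $\Gamma(b,b')$ that lies in $\cB(b,b')$ meets at most one edge, so the graph is a forest.
\end{proof}

For instance, the cone inclusion $\cA\hookrightarrow\cA^\triangleright$ is discretely flat exactly when every set-valued diagram on $\cA$ has a discrete homotopy colimit.

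The next construction encodes an arbitrary finite complex in a sieve. Let $K$ be a finite simplicial complex with nonempty vertex set $V$; we also write $K$ for its poset of nonempty simplices. Let $\cA_V$ be the category of nonempty subsets of $V$ and all functions between them. Form $\cB_K$ by adding an object $t$ with no nonidentity arrows out of it, where $\cB_K(S,t)$ is the set of functions $S\to V$ whose image is a simplex of $K$. Then $\cA_V$ is a sieve in the finite category $\cB_K$.

\begin{prop}\label{prop:complex}
The inclusion $I\colon\cA_V\hookrightarrow\cB_K$ is admissible if and only if every component of $|K|$ is contractible.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:full}, we must decide when $I_!X(t)$ is discrete for all $X\colon\cA_V\to\Set$. The poset of simplices containing the image of a given function $S\to V$ is empty or has a least element. Hence $\cB_K(I-,t)\simeq\hocolim_{\sigma\in K}\cA_V(-,\sigma)$, and so $I_!X(t)\simeq\hocolim_{\sigma\in K}X(\sigma)$. For $X=*$ this is $|K|$, which proves necessity.

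For any $X$, the inclusion of a nonempty subset $\sigma\subset V$ has a retraction, so we may regard $X(\sigma)$ as a subset of $X(V)$. For $x\in X(V)$, let $\mathcal F_x$ be the upward closed family of those $\sigma$ with $x\in X(\sigma)$. Then
\[
I_!X(t)\simeq\coprod_{x\in X(V)}|K\cap\mathcal F_x|.
\]
We now use an argument of Trnkov\'a \cite{Trnkova}. Let $\sigma,\tau\in\mathcal F_x$ and $v\in V$. Let $r\colon V\to V$ be the identity on $\sigma$ and constant at $v$ elsewhere. Then $X(r)x=x$ because $x\in X(\sigma)$. Since $x\in X(\tau)$ and $r(\tau)\subset(\sigma\cap\tau)\cup\{v\}$, it follows that $(\sigma\cap\tau)\cup\{v\}\in\mathcal F_x$.

If $\mathcal F_x$ has two disjoint members, it therefore contains every singleton, and $K\cap\mathcal F_x=K$. Otherwise $\mathcal F_x$ is closed under intersections, so $K\cap\mathcal F_x$ is empty or has a least element. Thus $I_!X(t)$ is a disjoint union of contractible spaces and copies of $|K|$.
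\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undecidable}]
It is a consequence of a theorem of Novikov that no algorithm decides whether a finite connected simplicial complex is contractible; see \cite[\S10]{VKF} and \cite[Appendix]{Tancer}. The categories $\cA_V\subset\cB_K$ can be computed from $K$. The claim follows from Proposition~\ref{prop:complex} and Theorem~\ref{thm:flat}.
\end{proof}

If $K$ is contractible but is not a simplex, then $I\downarrow t$ is connected and not filtered, since two distinct maximal simplices have no cocone. So the class of functors in Theorem~\ref{thm:higher} is strictly smaller than that in Theorem~\ref{thm:full}.

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
Assume (iii). The functors $Y_{b'}\otimes_\cA(-)$ and $(-)\otimes_\cA X_b$ are coproducts of filtered colimits of evaluation functors. So they preserve $(n-1)$-truncated objects for all $n\geq1$. In particular $Y_{b'}\otimes_\cA X_b$ is discrete, and by the last hypothesis it injects into $\cB(b,b')$. By Proposition~\ref{prop:HRS}, $\cP(b,b')$ is then the disjoint union of a set and the $(n-1)$-truncated space $Y_{b'}\otimes_\cA F^*F_!X_b$. The other mapping spaces are $(n-1)$-truncated by the same proposition. This proves (i), and (i) implies (ii).

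Assume (ii). Let $\cE$ be a component of $I\downarrow b$ and let $Y$ be the corresponding summand of $Y_b$. Put $T=Y\otimes_\cA(-)$, the homotopy colimit over $\cE$. Given $X\colon\cA\to\cS$, adjoin an object $s$ to $\cA$ to obtain an $(\infty,1)$-category $\cC$ with $\cC(s,a)=X(a)$, $\cC(s,s)=*$, and $\cC(a,s)=\varnothing$. By Proposition~\ref{prop:HRS}, $TX$ is a summand of $\cP(s,b)$. So $T$ preserves $0$-truncated objects and $2$-truncated objects. In particular $|\cE|=T(*)$ is contractible.

We show that $T$ preserves binary products of set-valued diagrams. Let $M$ be a diagram of rational vector spaces on $\cA$, and let $V$ be its ordinary colimit over $\cE$. The space $TK(M,2)$ is simply connected, being a colimit of simply connected spaces over a weakly contractible category. The spectral sequence
\[
E^2_{pq}=H_p\bigl(\cE;H_qK(M,2)\bigr)\Longrightarrow H_{p+q}TK(M,2)
\]
shows that its second homology group is $V$. Since it is $2$-truncated, the canonical map $TK(M,2)\to K(V,2)$ is an equivalence.

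With rational coefficients, $H_{2k}K(M,2)=\Sym^kM$ and the odd homology vanishes. Multiplication by $2$ on $M$ acts on the row $q=2k$ by $2^k$, so the spectral sequence degenerates. It acts by $4$ on all of $H_4K(V,2)$, so $E^2_{2,2}=0$. Hence the canonical map
\[
\colim_\cE\Sym^2M\to\Sym^2V
\]
is an isomorphism. Take $M=\QQ X\oplus\QQ X'$ for set-valued $X$ and $X'$. The mixed summand of this isomorphism says that $T(X\times X')\to TX\times TX'$ is a bijection.

By Lemma~\ref{lem:pointed}, $T$ preserves injections of set-valued diagrams. It preserves the intersection of two subdiagrams as well, because their union is the pushout over their intersection, and a pushout of injections of sets is a pullback. An equalizer is the intersection of two graphs in a product. So $T\colon\Set^\cA\to\Set$ preserves finite limits. By the standard characterization of flat functors \cite[\S VII.6]{MM}, $\cE$ is filtered. Dually, the components of $b\downarrow I$ are cofiltered.

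Finally, take the $(3,1)$-category $\cC=\cA\times K(\ZZ,3)$, with $F$ the inclusion at the base point. Then $F^*F_!X_b\simeq X_b\times K(\ZZ,2)$. By Proposition~\ref{prop:HRS}, the component of $f$ in $\cP(b,b')$ is a wedge of copies of $K(\ZZ,2)$ indexed by $\pi_0\Fact_I(f)$. Since $\pi_3(K(\ZZ,2)\vee K(\ZZ,2))\cong\ZZ$, there is at most one copy. This proves (iii).
\end{proof}

\section{Pushouts along maps of posets and groups}\label{sec:examples}

Every functor out of a poset is faithful. So by Theorem~\ref{thm:faithful}, a functor out of a poset is admissible exactly when it is malnormal. If the codomain is also a poset, this can be read off from the orders.

\begin{thm}\label{thm:posets}
A monotone map of posets $I\colon\cA\to\cB$ is admissible if and only if the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For each $b\in\cB$, the components of $\{a:Ia\leq b\}$ are directed upward and those of $\{a:b\leq Ia\}$ are directed downward.
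\item The subposet $E=\{(a,a'):Ia\leq Ia',\ a\nleq a'\}$ of $\cA\times\cA^\op$ is downward closed, and its components are directed upward.
\end{enumerate}
For the inclusion of a full subposet, \textup{(ii)} is vacuous.
\end{thm}

\begin{proof}
The space $I_!Y\otimes_\cB I_!X$ is the homotopy colimit of $X(a)\times Y(a')$ over the subposet $\{Ia\leq Ia'\}$ of $\cA\times\cA^\op$. The space $Y\otimes_\cA X$ is the homotopy colimit over the downward closed subposet $\{a\leq a'\}$, whose complement in it is $E$. So if $E$ is downward closed, the cofiber in \ref{M2} is
\begin{equation}\label{eq:poset}
\bigl(\hocolim_{(a,a')\in E}X(a)\times Y(a')\bigr)_+.
\end{equation}
Filtered homotopy colimits of sets are discrete, so (i) and (ii) imply that $I$ is malnormal.

Now let $I$ be malnormal. We identify upward and downward closed subsets of $\cA$ with subterminal diagrams on $\cA$ and $\cA^\op$, respectively. We use two elementary facts. First, the components of a poset are directed upward as soon as any two elements with a common lower bound have a common upper bound. Second, suppose that $P_1,P_2$ are nonempty upward closed subsets of a poset $P$ with a least element, and that $|P|/|P_1\cup P_2|$ is discrete. Then $P_1\cap P_2\neq\varnothing$, because the suspension of a disconnected space is not simply connected.

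Let $a_0\leq a_1,a_2$ lie in $D=\{a:Ia\leq b\}$, and put $U_i=\{a:a\geq a_i\}$. By Lemma~\ref{lem:alternate} the space
\[
\widetilde I_!\bigl(U_0/(U_1\cup U_2)\bigr)(b)\simeq|D\cap U_0|/|D\cap(U_1\cup U_2)|
\]
is discrete, so $D\cap U_1\cap U_2\neq\varnothing$. This and its dual give (i).

For (ii), put $T(Q,Y)=Y\wedge_\cA\Phi_IQ$. On discrete diagrams, $T$ takes discrete values and preserves injections in each variable, by Lemmas~\ref{lem:pointed} and~\ref{lem:alternate}. Its value on $\cA(a,-)_+$ and $\cA(-,a')_+$ is $S^0$ if $(a,a')\in E$ and a point otherwise. Preservation of injections therefore forces $E$ to be downward closed, and \eqref{eq:poset} applies.

Let $e_0\leq e_1,e_2$ in $E$, where $e_i=(a_i,a_i')$. Put $U_i=\{a\geq a_i\}$, $V_i=\{a'\leq a_i'\}$, $U=U_1\cap U_2$, and $V=V_1\cap V_2$. We apply the second fact three times to $P=E\cap(U_0\times V_0)$. Discreteness of $T(U_0/(U_1\cup U_2),(V_0)_+)$ shows that $P_1=E\cap(U\times V_0)$ is nonempty. Likewise $P_2=E\cap(U_0\times V)$ is nonempty. Finally, $T(U_0/U,V_0/V)\simeq|P|/|P_1\cup P_2|$ is discrete, so $P_1\cap P_2=E\cap(U\times V)$ is nonempty. Any element of it is an upper bound for $e_1$ and $e_2$.
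\end{proof}

For groups, on the other hand, the congruences are essential.

\begin{prop}\label{prop:groups}
A subgroup inclusion $H\leq G$ is admissible if and only if the following holds for every normal subgroup $N$ of $H$. If $\bar G$ is the quotient of $G$ by the normal closure of $N$, then $H/N\to\bar G$ is injective with malnormal image, and $H_n(G,H;\ZZ\bar G)=0$ for $n\geq2$.
\end{prop}

\begin{proof}
Congruences $\rho$ on $H$ correspond to normal subgroups $N$. By Example~\ref{ex:malnormal}, the first condition says that $I_\rho$ is malnormal; assume this. The pushout $\cP_\rho$ is the space $BG\amalg_{BH}B(H/N)$, with fundamental group $\bar G$. Its path spaces are discrete exactly when its universal cover is acyclic. Since $\ZZ\bar G$ is free over $\ZZ[H/N]$, for $n\geq2$ we have
\[
H_n(\cP_\rho;\ZZ\bar G)\cong H_n(\cP_\rho,B(H/N);\ZZ\bar G)\cong H_n(G,H;\ZZ\bar G).
\]
Now apply Lemma~\ref{lem:two-step}.
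\end{proof}

We finish by showing that each part of Theorem~\ref{thm:main} is needed.

\begin{ex}\label{ex:independent}$\quad$
\begin{enumerate}[label=(\roman*)]
\item The inclusion of $1\leftarrow0\to2$ in the commutative square fails only \ref{C1}. It is not malnormal by Theorem~\ref{thm:posets}. The only congruence is the trivial one, for which $\cP_\rho=\cB$, so \ref{C2} holds. Both sides of \ref{C3} vanish, since $\cA$ is a free category and $X$ is representable on $\cB$.
\item Let $\cA$ consist of two parallel arrows $f,g\colon a\to a'$. Obtain $\cB$ by adjoining objects $b,b'$ and arrows $u\colon b\to a$ and $v\colon a'\to b'$, subject to $vfu=vgu$. The graph $\Gamma(b,b')$ is a cycle of length two, so $I$ is not admissible. For the one nontrivial congruence, $I_\rho$ is the inclusion $\{1<2\}\subset\{0<1<2<3\}$. Both $I$ and $I_\rho$ are malnormal, since they are fully faithful and the functors $X_{(-)}$ and $Y_{(-)}$ of \S\ref{sec:full} are all representable or empty. Condition \ref{C3} holds for the trivial congruence as in (i). For the other, the groups in \ref{C3} are homology groups of full subcategories on consecutive objects, and each of these is empty or has the homotopy type of a point or a circle. So only \ref{C2} fails.
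\end{enumerate}
\end{ex}

\begin{ex}\label{ex:sharp}
Fix $k\geq1$ and $r\geq2$, and let $\zeta$ be a primitive $k$th root of unity. Let the generator $t$ of $H\cong\ZZ$ act on $M=\QQ(\zeta)\oplus\QQ^r$ by $2^r\zeta$ on the first summand and by $1/2$ on the second. Put $G=M\rtimes H$.

For $m\geq1$ the operator $t^m-1$ is invertible on $M$. Hence $H$ is malnormal in $G$, and all three conditions hold for the trivial congruence. It also follows that the normal closure of $N=\langle t^m\rangle$ is $M\rtimes N$, so $H/N\to\bar G$ is an isomorphism. Thus \ref{C1} holds for every congruence.

By Shapiro's lemma, $H_*(G,H;\ZZ\bar G)\cong H_*(M\rtimes N,N)$, and the map in \ref{C3} is a sum of $m$ copies of the split injection $H_nN\to H_n(M\rtimes N)$. For $q\geq1$ we have $H_qM=\Lambda^q_\QQ M$. The eigenvalues of $t$ on this space have absolute values $2^{rj-l}$, where $j+l=q$ and $0\leq l\leq r$. The absolute value is $1$ only for $(j,l)=(1,r)$, and the eigenvalues in that case are the primitive $k$th roots of unity. By the Wang sequence, $H_n(M\rtimes N,N)$ is nonzero exactly when $k$ divides $m$ and $n\in\{r+1,r+2\}$.

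In particular $\pi_2\cP_\rho\cong H_2(M\rtimes N,N)=0$, so \ref{C2} always holds. Condition \ref{C3} fails exactly when $k$ divides $m$, and then only in degrees $r+1$ and $r+2$. Since $k$ and $r$ are arbitrary, no finite set of congruences and no finite range of degrees suffices in Theorem~\ref{thm:main}, even for the fixed domain $\cA=\ZZ$.
\end{ex}

\end{document}
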